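\documentclass[11pt]{amsart}
\usepackage{amsthm,amsfonts,amsmath,amssymb}
\usepackage[margin=29mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{open}[theorem]{Open Problem}

\newcommand{\DD}[1]{\ensuremath{\widehat{\mathcal{D}}_{#1}}}
\newcommand{\CC}[1]{\ensuremath{\widehat{\mathcal{C}}_{#1}}}

\begin{document}

\title{Small Minor-Minimal Graphs of Given Minimum Degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A graph belongs to $\widehat{\mathcal D}_k$ if its minimum degree exceeds $k$ and none of its proper minors has this property. Fijav\v z and Wood showed that $\widehat{\mathcal D}_k$ contains all $(k+1)$-regular graphs on $n<\frac43(k+2)$ vertices. We extend their theorem in three directions, and find the limit of each.
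\begin{enumerate}
\item Regularity is not needed. For $n<\frac43(k+2)$, edge-minimal graphs are minor-minimal, apart from one explicit family with $3n=4k+7$. The same holds for connectivity. This answers a question of Fijav\v z and Wood in the negative for every $k\geq5$.
\item Membership of $\widehat{\mathcal D}_k$ can be decided in polynomial time if $3n\leq4k+12$, and is coNP-complete if $3n=4k+13$. For regular graphs the corresponding values are $4k+14$ and $4k+15$.
\item For almost all regular graphs the constant $\frac43$ can be raised to $2.191\ldots$, and no further.
\end{enumerate}
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The graphs\footnote{Graphs are finite and simple. We write $\delta(G)$ for the minimum degree of $G$, $\overline G$ for its complement, and $G*H$ for the join of $G$ and $H$. Logarithms are natural.} that have no minor of minimum degree greater than $k$ form a minor-closed class. Its set of minimal forbidden minors, which is finite by the theorem of Robertson and Seymour \cite{RS}, is denoted by \DD{k}. Thus $G\in\DD{k}$ precisely when $\delta(G)\geq k+1$ and $\delta(H)\leq k$ for each proper minor $H$ of $G$. Replacing minimum degree by connectivity gives the set \CC{k} of minor-minimal $(k+1)$-connected graphs. Fijav\v z and Wood \cite{FW} studied these sets for general $k$, and their first main result is the following.

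\begin{theorem}[\cite{FW}]\label{thm:FW}
If $G$ is $(k+1)$-regular and has $n<\frac43(k+2)$ vertices, then $G\in\DD{k}$.
\end{theorem}

They gave counterexamples with $n=\frac43(k+2)$ for $k\equiv1\pmod3$. They also obtained some irregular members of \DD{k}, for instance by joining a small regular graph to an independent set, and they credit one form of that result to Dujmovi\'c. We know of no later strengthening of Theorem~\ref{thm:FW}.

Our first result describes all the members of \DD{k} and \CC{k} in the range of Theorem~\ref{thm:FW}. Call $G$ \emph{edge-minimal} if each edge has an endpoint of degree $\delta(G)$. A $(k+1)$-connected graph is \emph{minimally $(k+1)$-connected} if deleting any edge destroys this property. These are obvious necessary conditions for membership of \DD{k} and \CC{k}, respectively.

Call a graph \emph{exceptional} if, for some $r\geq1$, its complement consists of an isolated vertex and an $r$-regular bipartite graph with $2r$ vertices on each side, in which one side can be split into $r$ pairs, each pair having no common neighbour. Such a graph has $4r+1$ vertices and minimum degree $3r$, and contracting the $r$ pairs gives $K_{3r+1}$. The smallest example is the wheel on five vertices.

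\begin{theorem}\label{thm:Small}
Let $G$ be a graph on $n<\frac43(k+2)$ vertices.
\begin{enumerate}
\item[\rm(a)] $G\in\DD{k}$ if and only if $G$ is edge-minimal, $\delta(G)=k+1$, and $G$ is not exceptional.
\item[\rm(b)] $G\in\CC{k}$ if and only if $G$ is minimally $(k+1)$-connected and is not exceptional.
\end{enumerate}
\end{theorem}

Exceptional graphs are irregular, so (a) contains Theorem~\ref{thm:FW}. An exceptional graph of minimum degree $k+1$ has $3n=4k+7$, so there are no exceptions for smaller $n$. Theorem~\ref{thm:Small} is proved in Section~\ref{sec:Small}, where we also show that the bound in (a) is optimal for every $k\geq1$.

Fijav\v z and Wood asked whether $\CC{k}\subseteq\DD{k}$ for all $k$, and whether \CC{k} consists of the members of \DD{k} with connectivity $k+1$. Both statements hold for $k\leq3$. Comparing (a) with (b) shows that both are false in general.

\begin{corollary}\label{cor:Question}
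For every $k\geq5$, the complement of the disjoint union of a $4$-vertex path and a $k$-cycle is in \CC{k} but not in \DD{k}.
\end{corollary}

One might hope to go further by allowing more exceptions. Our second result determines exactly how far an efficiently checkable characterisation can reach, assuming $\mathrm P\neq\mathrm{NP}$. In its notation, Theorem~\ref{thm:Small} concerns $c=7$.

\begin{theorem}\label{thm:Dichotomy}
Fix an integer $c$. Consider the problem of deciding whether $G\in\DD{k}$, given an integer $k$ and an $n$-vertex graph $G$ with $3n\leq4k+c$.
\begin{enumerate}
\item[\rm(a)] The problem is solvable in polynomial time if $c\leq12$, and is coNP-complete if $c\geq13$.
\item[\rm(b)] Restricted to $(k+1)$-regular graphs, it is solvable in polynomial time if $c\leq14$, and is coNP-complete if $c\geq15$.
\end{enumerate}
\end{theorem}

The algorithm is given in Section~\ref{sec:Algorithm} and the hardness proof in Section~\ref{sec:Hardness}. The closest earlier results concern graphs of unrestricted order. Bodlaender, Wolle and Koster \cite{BWK} proved that finding the largest minimum degree of a minor is NP-hard, and Golovach, Kami\'nski, Paulusma and Thilikos \cite{GKPT} studied the version with a limited number of contractions.

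Our third result shows that the counterexamples just beyond $\frac43(k+2)$ are atypical. Let $q_0=0.5436\ldots$ be the real root of $q+q^2+q^3=1$, and let
\[
\gamma:=\frac1{1-q_0}=2.191\ldots\enspace.
\]

\begin{theorem}\label{thm:Random}
There is a constant $C$ with the following property. Let $k=k(n)$ satisfy $2\leq k\leq n-2$, with $n(k+1)$ even, and let $G$ be a uniformly random $(k+1)$-regular graph on $n$ labelled vertices. Then, as $n\to\infty$,
\[
\Pr\bigl(G\in\DD{k}\bigr)\longrightarrow
\begin{cases}
1&\text{if }k\geq n/\gamma+C\sqrt n\log n,\\
0&\text{if }k\leq n/\gamma-C\sqrt n\log n.
\end{cases}
\]
\end{theorem}

This is proved in Section~\ref{sec:Random}, together with an eigenvalue condition that also generalises Theorem~\ref{thm:FW}.

\section{Basics}\label{sec:Basics}

Throughout the paper, $G$ is an $n$-vertex graph with $\delta(G)\geq k+1$, and
\[
d:=k+1,\qquad r:=n-d-1,\qquad F:=\overline G.
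\]
Thus $F$ has maximum degree at most $r$, and $4r-n=3n-4k-8$. In particular, $n<\frac43(k+2)$ if and only if $n\geq4r+1$. A vertex is \emph{low} if it has degree $d$ in $G$, and \emph{high} otherwise. If $n>2r$ then $n<2(d+1)$, so $G$ is connected.

Since $\deg_F(a)+\deg_F(b)\leq2r$ for all vertices $a$ and $b$, every set $L\subseteq N_F(a)\cup N_F(b)$ satisfies
\begin{equation}\label{eq:Slack}
|N_F(a)\cap N_F(b)\cap L|+|N_F(a)\setminus L|+|N_F(b)\setminus L|\leq2r-|L|.
\end{equation}

A \emph{reduction} of $G$ is a partition of $V(G)$ into fewer than $n$ connected parts, such that contracting each part gives a graph of minimum degree at least $d$. This graph is the \emph{quotient}.

\begin{lemma}\label{lem:Reduction}
A connected edge-minimal graph with minimum degree $d$ is in \DD{k} if and only if it has no reduction. A minimally $d$-connected graph with no reduction is in \CC{k}.
\end{lemma}

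\begin{proof}
In a connected graph, the branch sets of a minor can be enlarged to cover all the vertices. So there is a reduction if and only if some minor on fewer than $n$ vertices has minimum degree at least $d$. Every other proper minor is a proper spanning subgraph, and the minimality hypotheses deal with these.
\end{proof}

The following notation is used for every reduction. The number of parts is $d+1+j$, so $j\geq0$, and each vertex of the quotient has at most $j$ non-neighbours. Let $S$ be the union of the parts with at least two vertices, and let $U:=V(G)\setminus S$. Let $L$ and $W$ be the sets of low and high vertices in $U$, respectively. Finally, let $s:=2r-|L|$.

As in \cite{FW}, the starting point is that a low vertex which is not contracted cannot afford to lose a neighbour.

\begin{lemma}\label{lem:Count}
Every reduction has the following properties.
\begin{enumerate}
\item[\rm(R1)] If $a$ and $b$ are distinct vertices in the same part, then $L\subseteq N_F(a)\cup N_F(b)$. Hence $s\geq0$, and each vertex of $S$ has at most $s$ neighbours in $F$ outside $L$.
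\item[\rm(R2)] $F[U]$ has maximum degree at most $j$. Hence $|W|\leq j+1$ if $W$ is independent in $G$.
\item[\rm(R3)] $s+2j\leq4r-n+|W|$, with equality only if every part has at most two vertices.
\item[\rm(R4)] If $|L|>\frac32r$, then every part has at most two vertices.
\end{enumerate}
\end{lemma}

\begin{proof}
A vertex of $L$ with two $G$-neighbours in one part would have degree less than $d$ in the quotient. Together with \eqref{eq:Slack}, this gives (R1). Non-adjacent vertices of $U$ remain non-adjacent in the quotient, which gives (R2).

The sum of $|B|-1$ over all parts $B$ is $r-j$. So $|S|\leq2(r-j)$, with equality only if no part has three or more vertices. Since $n=|S|+2r-s+|W|$, we obtain (R3).

If three vertices lie in one part, then each vertex of $L$ is adjacent in $F$ to at least two of them, so $2|L|\leq3r$. This proves (R4).
\end{proof}

\section{Small Graphs in \DD{k} and \CC{k}}\label{sec:Small}

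\begin{lemma}\label{lem:Exceptional}
If $n\geq4r+1$ and $G$ has a reduction with $|W|\leq j+1$, then $G$ is exceptional.
\end{lemma}

\begin{proof}
By (R3), $s+2j\leq4r-n+|W|\leq j$. Hence $s=j=0$, $|W|=1$ and $n=4r+1$, and equality holds in (R3). So $|L|=2r$, and $S$ consists of $r$ parts of size two. By (R1) and \eqref{eq:Slack}, the $F$-neighbourhoods of the two vertices in such a part partition $L$, and so both have size $r$. By (R2), $F[U]$ has no edges. Thus the vertex of $W$ is isolated in $F$, and the rest of $F$ is an $r$-regular bipartite graph of the required form.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Small}]
An exceptional graph has a proper complete minor with the same minimum degree. So the stated conditions are necessary. Sufficiency in (a) follows from (R2) and Lemmas~\ref{lem:Reduction} and~\ref{lem:Exceptional}, since the high vertices of an edge-minimal graph are independent.

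For (b), suppose that $G$ is minimally $d$-connected, is not exceptional, and has a reduction. Mader \cite{Mader} proved that each cycle in a minimally $d$-connected graph contains a vertex of degree $d$. So $G[W]$ is a forest, and (R2) gives $|W|\leq j+2$. By Lemma~\ref{lem:Exceptional}, $|W|=j+2$. Now (R3) gives $s+j\leq1$, and (R2) shows that $G[W]$ has an edge $xy$.

An $n$-vertex graph fails to be $d$-connected exactly when its complement has a complete bipartite subgraph on $r+2$ vertices with both sides non-empty. Thus $F+xy$ has such a subgraph, and it uses the edge $xy$. Since $x$ and $y$ are high, they have degree at most $r$ in $F+xy$, so both sides have at least two vertices. Hence $F$ contains a path $xy'x'y$.

Suppose that $x'\in S$. Since $y\notin L$, (R1) forces $s=1$ and $y'\in L$. Then $j=0$, and the edge $xy'$ of $F[U]$ contradicts (R2). So $x'\in U$, and by symmetry $y'\in U$. Now $x'$ has two neighbours in $F[U]$, which again contradicts (R2). Lemma~\ref{lem:Reduction} completes the proof.
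\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Question}]
Here $n=k+4\geq9$ and $r=2$. The graph $F$ contains neither $K_{1,3}$ nor $C_4$, and adding any edge creates one of them. So $G$ is minimally $(k+1)$-connected. Since $F$ has no isolated vertex, $G\in\CC{k}$ by Theorem~\ref{thm:Small}(b). The ends of the path are adjacent high vertices of $G$, so $G\notin\DD{k}$.
\end{proof}

The next result extends the examples in \cite{FW} to every degree and every larger order.

\begin{proposition}\label{prop:Sharp}
For all $k\geq1$ and $n\geq\frac43(k+2)$, some edge-minimal $n$-vertex graph with minimum degree $k+1$ has $K_{k+2}$ as a proper minor. It can be chosen to be regular whenever $n(k+1)$ is even.
\end{proposition}

\begin{proof}
First suppose that $nd$ is even. If $n\geq2(d+1)$, take the disjoint union of $K_{d+1}$ and a $d$-regular graph on $n-d-1$ vertices.

Otherwise $2r<n\leq4r$. Let $u:=\lfloor n/2\rfloor-r$. Take disjoint sets $A=\{a_i:i\in\mathbb Z_r\}$, $B=\{b_i:i\in\mathbb Z_r\}$, $X$ and $Y$, where $|X|=|Y|=u$. Let $F$ consist of all edges between $A$ and $X$, all edges between $B$ and $Y$, and the edges $a_ib_{i+h}$ for $1\leq h\leq r-u$. If $n$ is odd, then $r$ is even and $u<r$. In this case delete the edges $a_ib_{i+1}$ with $i$ odd, and join their ends to a new vertex $z$. Now $F$ is $r$-regular on $n$ vertices, so $G=\overline F$ is $d$-regular.

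If $u\geq1$, then contracting the $r$ edges $a_ib_i$ of $G$ gives $K_{d+1}$. If $u=0$, then $n=2r+1$ and $d=r$, and contracting $B\cup\{z\}$ gives $K_{d+1}$.

If $nd$ is odd, add a dominating vertex to the $(d-1)$-regular example on $n-1$ vertices.
\end{proof}

\section{A Polynomial-Time Algorithm}\label{sec:Algorithm}

This section proves the positive statements in Theorem~\ref{thm:Dichotomy}. So assume that either $4r-n\leq4$, or $G$ is $d$-regular and $4r-n\leq6$.

Reject $G$ unless it is edge-minimal with minimum degree $d$. If $n\geq4r+2$, accept $G$ by Theorem~\ref{thm:Small}. Otherwise, if $r\leq12$ then $n\leq49$ and we use exhaustive search. We may therefore assume that $r\geq13$. Then $G$ is connected, and the task is to decide whether it has a reduction.

By (R2) and (R3), a reduction has $s+j\leq5$ under our first assumption, and has $s+2j\leq6$ and $W=\emptyset$ under the second. In both cases one of the following holds:
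\begin{enumerate}
\item[(I)] $1\leq j\leq5$, $s\leq4$ and $|W|\leq6$;
\item[(II)] $j=0$ and $s+|W|\leq6$.
\end{enumerate}
Since $|L|\geq2r-6>\frac32r$, the parts inside $S$ form a perfect matching of $G[S]$, and $j=r-|S|/2$. By (R1), $L$ is obtained from some set $N_F(a)\cup N_F(b)$ by removing at most six vertices. So there are polynomially many candidates for $(L,W)$. Each determines $U$, $S$, $s$ and $j$. We try every candidate in which $L$ consists of low vertices, $|S|$ is positive and even, and (I) or (II) holds. Fix one of them.

Call an edge $ab$ of $G[S]$ an \emph{admissible pair} if $L\subseteq N_F(a)\cup N_F(b)$ and $|N_F(a)\cap N_F(b)\cap U|\leq j$. Two disjoint admissible pairs \emph{conflict} if $F$ contains all four edges between them. An admissible pair is \emph{conflicting} if it conflicts with some other one. A \emph{solution} is a perfect matching $M$ of $G[S]$ by admissible pairs, such that each vertex of $G/M$ has at most $j$ non-neighbours. The vertices of $L$ keep their degree, so they satisfy this condition automatically. It suffices to decide whether there is a solution.

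\begin{lemma}\label{lem:CaseOne}
In case \textup{(I)}, the existence of a solution can be decided in polynomial time.
\end{lemma}

\begin{proof}
Suppose that $ab$ conflicts with $xy$. Since $s\leq4$, inequality \eqref{eq:Slack} shows that $x$ and $y$ are the only common $F$-neighbours of $a$ and $b$. So for any perfect matching $M$ by admissible pairs, a conflicting pair of $M$ has at most one non-neighbour in $G/M$, and every other pair has at most $j$.

Only the vertices of $W$ remain. In a solution, at most $j|W|\leq30$ pairs have a non-neighbour in $W$. Try each set of at most $30$ disjoint admissible pairs that leaves every vertex of $W$ with at most $j$ non-neighbours among these pairs and $U$. Then test whether the rest of $S$ has a perfect matching by admissible pairs that have no common $F$-neighbour in $W$. This takes polynomial time \cite{Edmonds}.
\end{proof}

Now consider case (II). Here $G/M$ must be complete, so we may assume that $U$ is a clique of $G$. The solutions are then the perfect matchings by admissible pairs, no two of which conflict. Let $J:=F[S]$.

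Each vertex $v\in S$ splits $L$ into $L\cap N_F(v)$ and $L\setminus N_F(v)$. A \emph{class} consists of all vertices that give the same unordered split. It has two \emph{sides} $A$ and $B$, according to which of the two sets is the neighbourhood. Every admissible pair joins the two sides of a class. So we may assume that the two sides of each class have the same size, denoted by $m$. There are integers $\alpha,\beta\geq0$ with $\alpha+\beta=s$, such that each vertex of $A$ has at most $\alpha$ neighbours in $F$ outside $L$, and each vertex of $B$ has at most $\beta$. Name the sides so that $\alpha\leq\beta$. Note that $J$ has maximum degree at most $6$.

A pair in $A\times B$ is \emph{good} if it is admissible and not conflicting, and is \emph{bad} otherwise. A \emph{barrier} is a set $A'\times B'$ of bad pairs, where $A'\subseteq A$, $B'\subseteq B$ and $|A'|+|B'|>m$. A conflicting pair is \emph{essential} if it lies in a barrier.

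\begin{lemma}\label{lem:Essential}
If there is a solution, then there is one in which every conflicting pair is essential.
\end{lemma}

\begin{proof}
Take a solution with as few conflicting pairs as possible. Let $ab$ be one of them, and let $M_0$ be the restriction of the solution to the class of $ab$. By minimality, the good pairs together with $M_0-ab$ contain no perfect matching of this class. By Hall's theorem, some $A'\times B'$ with $|A'|+|B'|>m$ contains none of these pairs. This is a barrier. It contains a pair of the perfect matching $M_0$, and that pair must be $ab$.
\end{proof}

\begin{lemma}\label{lem:Bounded}
Each class has $O(1)$ essential pairs, and they can be found in polynomial time.
\end{lemma}

\begin{proof}
Let $A^*$ be the set of vertices of $A$ that lie in a conflicting pair, and assume that $A^*\neq\emptyset$. Then $\alpha\in\{2,3\}$. No vertex of $A^*$ has an $F$-neighbour in $W$. Indeed, if $\alpha=2$ then both of its $F$-neighbours outside $L$ are in $S$, and if $\alpha=3$ then $s=6$ and $W=\emptyset$.

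So if $a\in A^*$ and $ab$ is bad, then $a$ and $b$ are at distance at most $2$ in $J$. At most $36$ other vertices are this close to any given vertex. If a barrier $A'\times B'$ contains a conflicting pair $ab$, it follows that $|B'|\leq36$ and $|A'\cap A^*|\leq36$. Also $|A\setminus A'|<|B'|$. Hence $|A^*|<72$, and the class has $O(1)$ conflicting pairs.

To test whether $ab$ is essential, try each of the boundedly many choices for $B'$, with $A'$ as large as possible.
\end{proof}

Say that two distinct classes \emph{interact} if an essential pair in one conflicts with an essential pair in the other.

\begin{lemma}\label{lem:Interact}
Each class interacts with at most two others.
\end{lemma}

\begin{proof}
Suppose that for $i\in\{1,2,3\}$ the pair $a_ib_i$ lies in a barrier $A_i\times B_i$ of the class $A\cup B$ and conflicts with a pair $x_iy_i$ in the class $C_i$, where these four classes are distinct. Since $\alpha\leq3$, the vertices $a_1,a_2,a_3$ are distinct, and so $m\geq3$.

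\smallskip
\textbf{Case $\alpha=2$.} The only $F$-neighbours of $a_i$ outside $L$ are $x_i$ and $y_i$. So $a_ib$ is bad only if $b$ lies in the set $T_i$ of common $J$-neighbours of $x_i$ and $y_i$ in $B$. One of $x_i,y_i$ has degree at most $3$ in $J$, and it is adjacent to $a_i$, so $|T_i|\leq2$. Since $\beta\leq4$, we have $T_1\cap T_2\cap T_3=\emptyset$.

If $a_h\in A_i$ then $B_i\subseteq T_h$. So $A_i$ misses one of $a_1,a_2,a_3$. As $|A_i|+|B_i|>m$, it follows that $B_i=T_i$, $|T_i|=2$ and $|A_i|=m-1$. Hence $a_h\in A_i$ for some $h\neq i$, and $T_h=T_i$. This holds for each $i$, so $T_1=T_2=T_3\neq\emptyset$, which is a contradiction.

\smallskip
\textbf{Case $\alpha=3$.} Now $\beta=3$ and $W=\emptyset$. Give a vertex of $A\cup B$ colour $i$ if it has at least two $J$-neighbours in $C_i$. Each vertex has at most one colour, and a coloured vertex has at most one $J$-neighbour in $A\cup B$. A pair with an end of colour $i$ can only conflict with a pair in $C_i$. Hence a bad pair with exactly one end of colour $i$ is an edge of $J$.

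It follows that each of $A_i$ and $B_i$ has at most one vertex not of colour $i$. So each colour appears at least $m-1$ times, and $3(m-1)\leq2m$. Thus $m=3$, and $a_i,b_i$ are the only vertices of colour $i$. Moreover $A_i=\{a_i,a_h\}$ and $B_i=\{b_i,b_l\}$ for some $h,l\neq i$. Both $a_hb_i$ and $a_ib_l$ are edges of $J$. The edges of $J$ in this class form a matching, so the bad pair $a_hb_l$ is not one of them, and therefore $h=l$. So for each $i$ there is a unique $h\neq i$ with $a_ib_h,a_hb_i\in E(J)$. This partitions $\{1,2,3\}$ into pairs, which is impossible.
\end{proof}

A \emph{state} of a class is a set of disjoint essential pairs in it, no two in conflict, that can be extended by good pairs to a perfect matching of the class. By Lemma~\ref{lem:Bounded}, each class has $O(1)$ states, and they can be listed in polynomial time. By Lemma~\ref{lem:Essential}, a solution exists if and only if we can choose one state for each class with no conflict between interacting classes. By Lemma~\ref{lem:Interact}, the interactions form disjoint paths and cycles, so dynamic programming decides this in polynomial time. This settles case (II) and completes the algorithm.

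\section{Hardness}\label{sec:Hardness}

This section proves the remaining statements in Theorem~\ref{thm:Dichotomy}. Both problems are in coNP, since a proper minor of minimum degree at least $d$ certifies that $G\notin\DD{k}$.

Berman, Karpinski and Scott \cite{BKS} proved that satisfiability is NP-complete for formulae in which each clause has three literals and each literal occurs exactly twice. Let $\Phi$ be such a formula. By taking disjoint copies, we may assume that it is large.

We first encode $\Phi$ as a matching problem with disjoint conflicting pairs of edges. Problems of this kind were shown to be hard by Darmann, Pferschy, Schauer and Woeginger \cite{DPSW}. We need a special form that can be realised inside a small regular graph.

A \emph{gadget} is a copy of the graph formed by an edge $xy$ and two paths $xv_1v_2v_3v_4y$ and $xw_1w_2w_3w_4y$. It is bipartite. Label its vertices with $2$-subsets of $\{1,\dots,5\}$ as follows:
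\[
\begin{array}{c|ccccc}
\text{first side}&x&v_2&v_4&w_2&w_4\\\hline
\text{label}&12&23&25&14&15
\end{array}
\qquad
\begin{array}{c|ccccc}
\text{second side}&y&v_1&v_3&w_1&w_3\\\hline
\text{label}&34&45&14&35&23
\end{array}
\]
Vertices on opposite sides are adjacent if and only if their labels are disjoint, and each of $1,\dots,5$ is in exactly four labels. The gadget has three perfect matchings:
\begin{align*}
M_0&=\{xy,\ v_1v_2,\ v_3v_4,\ w_1w_2,\ w_3w_4\},\\
M_1&=\{xv_1,\ v_2v_3,\ v_4y,\ w_1w_2,\ w_3w_4\},\\
M_2&=\{xw_1,\ w_2w_3,\ w_4y,\ v_1v_2,\ v_3v_4\}.
\end{align*}

Take one gadget for each variable and each clause, and if necessary one spare gadget, so that the number $N$ of gadgets is odd. Let $\Gamma$ be their disjoint union, and let $S_0:=V(\Gamma)$.

Each occurrence of a literal is assigned two edges of $\Gamma$, called its \emph{ports}. In a clause gadget, $xy$, $v_2v_3$ and $w_2w_3$ are ports of the three occurrences in that clause. In a variable gadget, $v_1v_2$ and $v_3v_4$ are ports of the two positive occurrences, and $w_1w_2$ and $w_3w_4$ are ports of the two negative ones. Let $J$ be the $2$-regular graph on $S_0$ made up of:
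\begin{itemize}
\item for each occurrence, the four edges between its two ports;
\item in each clause gadget, a $4$-cycle on $\{v_1,v_4,w_1,w_4\}$;
\item one cycle on the vertices $x,y$ of all the variable gadgets, using each of their edges $xy$;
\item a $5$-cycle on each side of the spare gadget, if there is one.
\end{itemize}
A perfect matching of $\Gamma$ is \emph{valid} if it contains no edge of $J$, and no two of its edges are completely joined in $J$.

\begin{lemma}\label{lem:SAT}
$\Gamma$ has a valid matching if and only if $\Phi$ is satisfiable.
\end{lemma}

\begin{proof}
The only edges common to $\Gamma$ and $J$ are the edges $xy$ of the variable gadgets. So each variable gadget must use $M_1$ or $M_2$, which we read as true and false respectively. The ports that it uses are then those of the false literal. Each clause gadget uses exactly one of its ports, and any one can be chosen. Two edges of $\Gamma$ are completely joined in $J$ exactly when they are the two ports of one occurrence. So validity says that each clause chooses a true literal.
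\end{proof}

Let $r:=5N+1$, so that $|S_0|=2r-2$. For each gadget $g$, take a set $I_g$ of five new vertices, and regard the labels in $g$ as subsets of $I_g$. Let $Z$ be a set of $5N-3$ further vertices, and let $U_0:=Z\cup\bigcup_gI_g$. Then $|Z|$ is even and $|U_0|=2r-5$.

For each $g$, split $U_0\setminus I_g$ into sets $X_g$ and $Y_g$ of size $r-5$, so that for $g\neq h$ each of $X_g,Y_g$ shares at least eight vertices with each of $X_h,Y_h$. To do this, name the gadgets by distinct binary strings $g_1\dots g_\ell$ with $g_1=0$, where $\ell=\lceil\log_2N\rceil+1$. Choose disjoint $8$-subsets $Z_{i,0},Z_{i,1}$ of $Z$ for $1\leq i\leq\ell$. Put $Z_{i,g_i}$ in $X_g$ and $Z_{i,1-g_i}$ in $Y_g$, and complete the split arbitrarily. This works because any two names agree in some position and differ in another.

For a vertex $a$ of $g$, let $P(a)$ be the union of its label with $X_g$ if $a$ is on the first side, and with $Y_g$ otherwise. Then $|P(a)|=r-3$, and
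\begin{equation}\label{eq:Disjoint}
P(a)\cap P(b)=\emptyset\quad\Longleftrightarrow\quad ab\in E(\Gamma).
\end{equation}

Let $F$ be the graph on $S_0\cup U_0$ consisting of $J$, a perfect matching on $Z$, and all edges from each $a\in S_0$ to $U_0\setminus P(a)$. A vertex of $S_0$ has degree $2+(r-2)$, a vertex of $I_g$ has degree $5(N-1)+6$, and a vertex of $Z$ has degree $5N+1$. So $F$ is $r$-regular on $n=4r-7$ vertices. Hence $G:=\overline F$ is connected and $(k+1)$-regular, where $k=3r-9$ and $3n=4k+15$.

\begin{lemma}\label{lem:Realise}
$G$ has a reduction if and only if $\Gamma$ has a valid matching. Every reduction of $G$ has $d+2$ parts.
\end{lemma}

\begin{proof}
Let $M$ be a perfect matching of $\Gamma$ with no edge in $J$. Then $G/M$ has $d+2$ vertices. By \eqref{eq:Disjoint}, the vertices of $U_0$ keep their degree, and each contracted edge has exactly $(2r-5)-2(r-3)=1$ non-neighbour in $U_0$. So $M$ gives a reduction if and only if it is valid.

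It remains to show that every reduction arises from such a matching. Given a reduction, $W=\emptyset$, and so $s+2j\leq7$ by (R3). By (R1) and (R2), both $F[S]$ and $F[L]$ have maximum degree at most $7$, and a vertex of $S$ and a vertex of $L$ have at most $s+j\leq7$ common $F$-neighbours. Vertices in different gadgets have at least eight. So $S_0$ lies within one of $S$ and $L$. Each vertex of $U_0$ has at least $r-1$ $F$-neighbours in $S_0$, so $U_0$ lies within the other.

By (R4), the parts in $S$ have size two. Since $|U_0|$ is odd, $S=S_0$ and $L=U_0$. By (R1) and \eqref{eq:Disjoint}, the parts in $S$ are edges of $\Gamma$. They are also edges of $G$, so they are not in $J$.
\end{proof}

By Lemmas~\ref{lem:Reduction}, \ref{lem:SAT} and~\ref{lem:Realise}, $G\in\DD{k}$ if and only if $\Phi$ is unsatisfiable. This completes the proof of Theorem~\ref{thm:Dichotomy}(b).

For (a), we use a join as in \cite{FW}. The graph $G':=G*\overline{K_2}$ is edge-minimal with minimum degree $d+2$, and $3|V(G')|=4(k+2)+13$. If $G$ has a reduction with quotient $H$, then $H$ has $d+2$ vertices, so the proper minor $H*\overline{K_2}$ of $G'$ has minimum degree at least $d+2$. Conversely, suppose that $G'$ has a reduction, with $d+2$ in place of $d$. Delete two vertices from its quotient, including those that contain the added vertices. What remains is a minor of $G$ on fewer than $n$ vertices with minimum degree at least $d$. Hence $G'\in\DD{k+2}$ if and only if $G\in\DD{k}$, and Theorem~\ref{thm:Dichotomy} is proved.

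Fijav\v z and Wood \cite{FW} asked whether their characterisation of the complete multipartite members of \DD{k} extends to graphs of diameter $2$. The graphs above have diameter $2$, so no such extension can be checked in polynomial time unless $\mathrm P=\mathrm{NP}$.

\begin{open}
What is the analogue of Theorem~\ref{thm:Dichotomy} for \CC{k}?
\end{open}

\section{Random Regular Graphs}\label{sec:Random}

We begin with a deterministic condition.

\begin{proposition}\label{prop:Spectral}
Let $G$ be a $(k+1)$-regular graph on $n$ vertices with second largest adjacency eigenvalue $\lambda_2$. If $n<2(k+1-\lambda_2)$, then $G\in\DD{k}$.
\end{proposition}

\begin{proof}
For every partition of $V(G)$ into non-empty sets $X$ and $Y$, there are at least $(d-\lambda_2)|X||Y|/n>\frac12|X||Y|$ edges between them \cite[Theorem~9.2.1]{AS}. So $G$ is connected and $n\leq2d$. A reduction has at least $d+1$ parts, so $L\neq\emptyset$. By (R1), each vertex of $L$ has at most $\frac12|S|$ neighbours in $S=V(G)\setminus L$, which is a contradiction.
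\end{proof}

The eigenvalues of $F$ are at least $-r$, so $\lambda_2\leq r-1$. Thus the hypothesis holds whenever $n>4r$, and Theorem~\ref{thm:FW} is a special case.

To pass $n=2d$ we use randomness. Let $G$ be a uniformly random $d$-regular graph, and put $p:=d/(n-1)$ and $q:=1-p$. We write a.a.s.\ for `with probability tending to $1$'. The following results are known.
\begin{enumerate}
\item[(P1)] If $d=d(n)\geq3$, then a.a.s.\ $G$ has a complete minor of order $\Omega(\sqrt{nd/\log d})$ (Krivelevich and Nenadov \cite[Corollary~1.4]{KN}).
\item[(P2)] If $n/\log^2n\leq d\leq n/2$, then a.a.s.\ all eigenvalues but the largest are $O(\sqrt d)$ in absolute value (Tikhomirov and Youssef \cite{TY}), and every two vertices have $(1+o(1))d^2/n$ common neighbours (Krivelevich, Sudakov, Vu and Wormald \cite{KSVW}).
\item[(P3)] If $p$ is bounded away from $0$ and $1$, then a.a.s.\ the number of common neighbours of every two vertices is within $\sqrt n\log n$ of $p^2n$ (Isaev and Zhukovskii \cite[Corollary~1.3]{IZ}).
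\item[(P4)] If $p$ is bounded away from $0$ and $1$, then the binomial random graph $G(n,p)$ is $d$-regular with probability
\[
\bigl(\sqrt2e^{1/4}+o(1)\bigr)\left(\tbinom{n-1}{d}p^dq^{n-1-d}\right)^n
\]
(McKay and Wormald \cite{MW}). This is at least $n^{-n}$ for large $n$, since $d$ is the mode of the binomial distribution with parameters $n-1$ and $p$.
\end{enumerate}

Contracting a typical perfect matching should give degrees close to $\frac n2(1-q^4)$. The constant $\gamma$ comes from comparing this with $d$. Since $q+q^2+q^3$ has derivative at least $1$ on $[0,1]$,
\begin{equation}\label{eq:Gain}
\tfrac n2(1-q^4)-d\;=\;\tfrac{pn}2(q+q^2+q^3-1)+p\;=\;\theta\,\tfrac{pn}2\bigl(\tfrac1\gamma-p\bigr)+p
\end{equation}
for some $\theta=\theta(q)\geq1$.

The next proof takes a union bound over partitions, as Bollob\'as, Catlin and Erd\H os \cite{BCE} did for complete minors. The passage to regular graphs by conditioning also appears in \cite{KN}.

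\begin{lemma}\label{lem:Dense}
If $d\geq n/\gamma+\sqrt n\log n$, then a.a.s.\ $G\in\DD{k}$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:FW}, we may assume that $0.456\leq p\leq\frac34$. By (P3), a.a.s.\ every two vertices have at least $n/5$ common neighbours. Then $G$ is connected. Moreover, every reduction has $|S|\geq n/5$, because the common neighbours of two vertices in one part lie in $S$ by (R1).

Fix a partition of the vertex set with at least $d+1$ parts, in which the parts of size at least two cover at least $n/5$ vertices. Say that it \emph{works} for a graph if every singleton part has at most one neighbour in each other part, and every part is adjacent to at least $d$ other parts. We show that it works for $G(n,p)$ with probability at most $n^{-3n}$. There are at most $n^n$ partitions, so by (P4) a.a.s.\ none of them works for $G$. The result then follows from Lemma~\ref{lem:Reduction}. Let $m_i$ be the number of parts of size $i$.

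First suppose that $m_1\geq225\log n$. Choose at least $n/15$ disjoint pairs of vertices, each inside a part. The probability that no singleton is adjacent to both vertices of one of these pairs is at most
\[
(1-p^2)^{m_1n/15}\leq e^{-m_1n/75}\leq n^{-3n}.
\]

Now suppose that $m_1<225\log n$. Then $m_2\geq3(d+1)-n-2m_1\geq n/3$. Let $X$ be the sum, over the parts of size two, of the number of other parts adjacent to it. A part of size two is adjacent to a part of size $b$ with probability $1-q^{2b}$. By concavity, this is at most $\frac b2(1-q^4)$ when $b\geq2$. So by \eqref{eq:Gain},
\[
\mathbb EX\leq m_2\bigl(\tfrac n2(1-q^4)+m_1\bigr)\leq m_2d-\Omega(n^{3/2}\log n).
\]
Also $X$ is a sum of at most $n^2$ independent variables with values in $[0,2]$, one for each pair of parts. If the partition works then $X\geq m_2d$. By Hoeffding's inequality, this has probability at most $\exp(-\Omega(n\log^2n))\leq n^{-3n}$.
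\end{proof}

In the other direction we contract a random matching, a device that Norin and Seymour \cite{NS} used to find minors with many edges. Here every degree has to be controlled.

\begin{lemma}\label{lem:Greedy}
Let $G$ be any $d$-regular graph on $n$ vertices whose eigenvalues, other than the largest, are at most $\lambda$ in absolute value. Let $\eta:=\lambda n/d$. Suppose that for every edge $ab$, the set $Y_{ab}:=V(G)\setminus(N_G(a)\cup N_G(b))$ has at most $\mu n$ vertices. Then $G$ has a proper minor with minimum degree at least
\[
\tfrac n2(1-\mu^2)-O\bigl(\eta\log n+\sqrt{n\log n}\bigr),
\]
where the implied constant is absolute.
\end{lemma}

\begin{proof}
We may assume that $n$ is large and $\eta\leq n/4$. Build a matching $M$ one edge at a time. Let $R$ be the set of uncovered vertices, and let $\nu:=|R|$. While $\nu\geq2\eta+4$, add a uniformly random edge of $G[R]$ to $M$.

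By the expander mixing lemma \cite[Section~9.2]{AS}, for all $X,X'\subseteq R$ the number of adjacent ordered pairs in $X\times X'$ is within $\frac dn\eta\nu$ of $\frac dn|X||X'|$. So $G[R]$ has an edge. Moreover the chosen edge, oriented at random, lies in $X\times X'$ with probability $|X||X'|/\nu^2+O(\eta/\nu)$.

Fix $Y=Y_{ab}$, and let $\rho_\nu:=|Y\cap R|/\nu$ at the time when $|R|=\nu$. Let $\xi$ be the number of ends of the next edge that lie in $Y$. Conditioned on the past,
\[
\mathbb E\xi=2\rho_\nu+O(\eta/\nu)\qquad\text{and}\qquad\Pr(\xi=2)=\rho_\nu^2+O(\eta/\nu).
\]
So the increment $\rho_{\nu-2}-\rho_\nu=(2\rho_\nu-\xi)/(\nu-2)$ is $O(1/\nu)$, and has conditional mean $O(\eta/\nu^2)$. Since $\sum_{t\geq\nu}t^{-2}=O(1/\nu)$, Azuma's inequality shows that with probability at least $1-n^{-3}$,
\[
\rho_\nu=\rho_n+O\bigl(\eta/\nu+\sqrt{(\log n)/\nu}\bigr)\qquad\text{at every step.}
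\]
In that event, the conditional probabilities $\Pr(\xi=2)$ sum to at most $\frac n2\mu^2+O(\eta\log n+\sqrt{n\log n})$. By Azuma's inequality again, with probability at least $1-n^{-3}$ the number of edges of $M$ inside $Y$ exceeds this sum by at most $O(\sqrt{n\log n})$.

There are fewer than $n^2$ sets $Y_{ab}$, so some outcome satisfies these bounds for all of them. Delete the uncovered vertices and contract $M$. The vertex arising from $ab\in M$ is adjacent to every other contracted edge that is not inside $Y_{ab}$. Since $|M|\geq n/2-\eta-2$, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Random}]
Lemma~\ref{lem:Dense} gives the first statement for any $C\geq1$. Now suppose that $k\leq n/\gamma-C\sqrt n\log n$. We show that a.a.s.\ $G$ has a proper minor with minimum degree at least $d$. By passing to subsequences, we may treat three ranges separately.

If $d\leq n/\log^2n$, then (P1) gives a complete minor of order $\Omega(d\sqrt{\log n})$, so $K_{d+1}$ is a proper minor.

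If $d>n/\log^2n$ and $p\leq\frac13$, then by (P2) we may apply Lemma~\ref{lem:Greedy} with $\eta=O(\sqrt n\log n)$ and $\mu=q^2+o(p)$. The minor has minimum degree at least $\frac n2(1-q^4)-o(d)$. By \eqref{eq:Gain}, this is at least $1.06d-o(d)$.

If $p>\frac13$, then by (P2) and (P3) we may take $\eta=O(\sqrt n)$ and $\mu=q^2+O(n^{-1/2}\log n)$. By \eqref{eq:Gain}, the minor has minimum degree at least
\[
\tfrac n2(1-q^4)-O(\sqrt n\log n)\;\geq\;d+\bigl(\tfrac C6-O(1)\bigr)\sqrt n\log n.
\]
The implied constants do not depend on $C$, so this exceeds $d$ when $C$ is large enough.
\end{proof}

\begin{open}
Theorem~\ref{thm:Random} leaves a window of width $O(\sqrt n\log n)$ around $k=n/\gamma$. Where in this window does the transition occur?
\end{open}

\end{document}
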